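# M-estimation of linear models with dependent errors and nonconvex losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu (2007) proved asymptotic normality of convex $M$-estimates in linear models with stationary causal errors and left the nonconvex case open. We show that, under his remaining conditions, convexity is not needed for local minimizers. For global minimizers it can be replaced by identifiability when the design is uniformly square integrable. For general designs with vanishing leverage this is false: Tukey's estimate can diverge. The correct identifiability condition involves averages along subsequences of the errors. For bounded losses it reduces to the usual one when a coupling coefficient satisfies $\sum_k\tau(k)/k<\infty$, and this rate is best possible. We also obtain a Bahadur representation with no logarithmic factor.

## 1. Introduction

In the regression model
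$$y_i=\mathbf x_i'\beta+e_i,\qquad 1\le i\le n,\tag{1}$$
with nonrandom $\mathbf x_i\in\mathbb R^p$ and fixed $p$, an $M$-estimate $\hat\beta_n$ is a minimizer of
$$\sum_{i=1}^n\rho(y_i-\mathbf x_i'\beta).\tag{2}$$
Many losses used in practice are not convex. Examples are Tukey's biweight $\rho(x)=1-[(1-x^2)^+]^3$, the skipped mean loss $\min(x^2,1)$, the Cauchy loss $\log(1+x^2)$, and $|x|^r$ with $r<1$.

For convex $\rho$ and independent errors, Bai, Rao and Wu [1] proved asymptotic normality for every design whose largest leverage tends to zero. Wu [19, Theorem 1] extended this to errors of the form
$$e_i=G(\mathcal F_i),\qquad \mathcal F_i=(\ldots,\varepsilon_{i-1},\varepsilon_i),\tag{3}$$
with i.i.d. $\varepsilon_i$, under a short-range dependence condition on the scores. In the discussion of that theorem he raised the problem of obtaining consistency and normality without convexity. The extension to nonstationary series in [13] also assumes a convex loss.

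Nonconvex losses with independent errors are studied in [2, 6]. Under dependence, Berlinet, Liese and Vajda [4] proved consistency for strong mixing errors when the empirical distribution of the design converges. Fasano et al. [8] obtained normality of MM-estimates for identically distributed mixing observations with random regressors. Johansen and Nielsen [10] proved boundedness in probability under a restriction on the frequency of small regressors.

We answer Wu's question within the framework (3), assuming neither strong mixing nor a compact parameter space. The answer depends on the design. For regular designs, no further dependence condition is needed. For arbitrary designs of vanishing leverage, a further condition is needed even when the scores are i.i.d., and we find its exact rate. The reason is that a nonconvex criterion can be driven by a sparse subset of the observations. It therefore calls for a strong law along subsequences. The mean ergodic theorem holds along every subsequence of a mixing process [5], but the pointwise theorem does not [12].

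The results are stated in Section 2, applied to linear and nonlinear time series in Section 3, and proved in Section 4.

## 2. Main results

We take the true parameter to be $0$. Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the $\mathcal L^2$ norm, and $\mathcal P_k=\mathbb E(\cdot|\mathcal F_k)-\mathbb E(\cdot|\mathcal F_{k-1})$. Constants $C$ may depend on $p$, $\rho$ and the error process, but not on $n$ or the design.

Suppose that $\Sigma_n=\sum_{i\le n}\mathbf x_i\mathbf x_i'$ is eventually nonsingular. Put $\mathbf z_i=\Sigma_n^{-1/2}\mathbf x_i$, $\theta=\Sigma_n^{1/2}\beta$ and $\zeta_n(q)=\sum_{i\le n}|\mathbf z_i|^q$. Then $\sum_i\mathbf z_i\mathbf z_i'$ is the identity matrix and $\zeta_n(2)=p$. Let $D(e,t)=\rho(e+t)-\rho(e)$, $\Phi(t)=\mathbb ED(e_0,t)$ and
$$L_n(\theta)=\sum_{i=1}^nD(e_i,-\mathbf z_i'\theta),\qquad T_n=\sum_{i=1}^n\psi(e_i)\mathbf z_i,\tag{4}$$
with $\psi$ as in (A1) below. A *minimizer over $\Theta$* is any random $\hat\theta_n\in\Theta$ with $L_n(\hat\theta_n)\le\inf_\Theta L_n+o_{\mathbb P}(1)$. It is *global* if $\Theta=\mathbb R^p$.

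The following are the conditions of [19] with convexity deleted.

(A1) $\rho$ is an indefinite integral of a locally integrable Borel function $\psi:\mathbb R\to\mathbb R$, with $\psi(e_0)\in\mathcal L^2$ and $\mathbb E\psi(e_0)=0$.

(A2) $\varphi(t)=\mathbb E\psi(e_0+t)$ is differentiable at $0$, and $\kappa=\varphi'(0)>0$.

(A3) $m(t)=\|\psi(e_0+t)-\psi(e_0)\|\to0$ as $t\to0$.

(A4) $r_n=\max_{i\le n}|\mathbf z_i|\to0$.

The short-range dependence condition is that, for some $\epsilon_0>0$,
$$\sum_{k=0}^\infty\gamma_k<\infty,\qquad\text{where }\gamma_k=\sup_{|t|\le\epsilon_0}\|\mathcal P_0\psi(e_k+t)\|.\tag{5}$$
By Lemma 1 of [19], this is equivalent to condition (7) of that paper. Decreasing $\epsilon_0$ if necessary, we assume that $m$ is bounded on $[-\epsilon_0,\epsilon_0]$ and
$$\Phi(t)=\int_0^t\varphi(s)\,ds\ge\kappa t^2/4,\qquad |t|\le\epsilon_0.\tag{6}$$
Throughout, $\epsilon=\epsilon_0/p$.

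### 2.1. Asymptotic normality

Let $\Theta_n=\{\theta:\max_{i\le n}|\mathbf z_i'\theta|\le\epsilon\}$. For bounded regressors, the corresponding set of $\beta$ contains a fixed neighborhood of the true value.

**Theorem 1.** *Assume* (A1)–(A4) *and* (5). *Every minimizer over $\Theta_n$ satisfies*
$$\hat\theta_n=O_{\mathbb P}(1)\qquad\text{and}\qquad\kappa\hat\theta_n-T_n=o_{\mathbb P}(1).\tag{7}$$
*If the limits*
$$\Delta_k=\lim_{n\to\infty}\sum_{i=1}^{n-k}\mathbf z_i\mathbf z_{i+k}',\qquad k\ge0,\tag{8}$$
*exist and $\Delta_{-k}=\Delta_k'$, then every sequence satisfying* (7) *also satisfies*
$$\kappa\hat\theta_n\Rightarrow N(0,\Delta),\qquad \Delta=\sum_{k\in\mathbb Z}\mathbb E[\psi(e_0)\psi(e_k)]\Delta_k.\tag{9}$$
*If $\rho$ is convex,* (7) *also holds for global minimizers.*

The last assertion recovers Theorem 1 of [19]. Without convexity, global minimizers require identifiability. We use it in the following classical form.

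(A5) $\rho\ge0$, $\mathbb E\rho(e_0+t)<\infty$ for all $t$, $\Phi(t)>0$ for $t\ne0$, and $\rho_\infty:=\liminf_{|t|\to\infty}\rho(t)>\mathbb E\rho(e_0)$.

**Theorem 2.** *Assume* (A1)–(A3), (A5), (5) *and*
$$\lim_{a\to\infty}\limsup_{n\to\infty}\sum_{i=1}^n|\mathbf z_i|^2\mathbf 1_{n|\mathbf z_i|^2>a}=0.\tag{10}$$
*Then every global minimizer satisfies* (7).

Condition (10) implies (A4). It holds if $r_n=O(n^{-1/2})$, as in polynomial regression. It also holds for almost every realization of stationary ergodic regressors with a finite nonsingular second moment matrix.

To treat all designs satisfying (A4), we need another notion of mean. For a Borel function $g$, let $\underline{\mathbb E}g(e)$ be the largest $c\in[-\infty,\infty]$ such that, for every nonrandom sequence $i_1<i_2<\cdots$,
$$\liminf_{N\to\infty}\frac1N\sum_{j=1}^Ng(e_{i_j})\ge c\quad\text{almost surely}.\tag{11}$$
This functional is monotone and superadditive. Put $\overline{\mathbb E}g=-\underline{\mathbb E}(-g)$ and $\underline\Phi(t)=\underline{\mathbb E}D(e,t)$. We shall use a tail condition.

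(A6) $\rho\ge0$ and, for each $t$, $\overline{\mathbb E}[(1+\rho(e+t))\mathbf 1_{|e|>M}]\to0$ as $M\to\infty$.

For $\rho\ge0$ and bounded errors, (A6) is automatic. Section 2.3 gives other sufficient conditions.

**Theorem 3.** *Assume* (A1)–(A3), (A6) *and* (5).

(i) *Suppose that*
$$\underline\Phi(t)>0\ \text{ for all }t\neq0,\qquad\rho_\infty>\overline{\mathbb E}\rho(e).\tag{12}$$
*Then, for every $p$ and every design satisfying* (A4), *every global minimizer satisfies* (7).

(ii) *Suppose that $\rho$ is bounded and uniformly continuous, and that $\underline\Phi(t_0)<0$ for some $t_0$. Then there is a scalar design $x_i\in[0,1]$ satisfying* (A4) *for which every global minimizer has $|\hat\beta_n|\to\infty$ in probability.*

**Remark 1.** Let $\rho$ have finite limits at $\pm\infty$. By (A6), $\underline\Phi$ then has the limits $\rho(\pm\infty)-\overline{\mathbb E}\rho(e)$. Hence (7) holds for all designs if $\underline\Phi>0$ on $[-\infty,\infty]\setminus\{0\}$, and it fails for some design if $\underline\Phi$ is negative anywhere. Only the case of a tie, where $\underline\Phi\ge0$ has a second zero, is left undecided.

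The next theorem identifies the dependence rate at which (A5) suffices. Let $(\varepsilon_i')$ be an independent copy of $(\varepsilon_i)$ and define
$$e_k^\dagger=G(\ldots,\varepsilon_{-1}',\varepsilon_0',\varepsilon_1,\ldots,\varepsilon_k),\qquad\tau(k)=\mathbb E\min(1,|e_k-e_k^\dagger|).$$
Every process (3) has $\tau(k)\to0$.

**Theorem 4.** (i) *Let $\rho$ be bounded. Assume* (A1)–(A5), (5) *and*
$$\sum_{k=1}^\infty\frac{\tau(k)}k<\infty.\tag{13}$$
*Then every global minimizer satisfies* (7).

(ii) *Let $\rho$ be Tukey's biweight, and let $a_k\downarrow0$ with $\sum_ka_k/k=\infty$. There are a process* (3) *with $e_0\sim N(0,4)$ and $\tau(k)\le a_k$, and a design $x_i\in[0,1]$, such that* (A1)–(A6) *and* (5) *hold, but every global minimizer has $|\hat\beta_n|\to\infty$ in probability. Moreover, the random functions $t\mapsto\psi(e_i+t)$, $|t|\le1$, are i.i.d.*

Thus convexity in Theorem 1 of [19] cannot simply be replaced by identifiability. The rate $\tau(k)=O((\log k)^{-1-\delta})$, $\delta>0$, repairs the statement, and the rate $O(1/\log k)$ does not. Series like (13) also arise in Berbee's work [3] on the strong law for mixing sequences. Unbounded losses are covered by Proposition 1 below.

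### 2.2. Bahadur representations

Let $\psi_1(s;\mathcal F_0)=\mathbb E[\psi(e_1+s)|\mathcal F_0]$, $\Omega_n(\theta)=\sum_i\psi(e_i-\mathbf z_i'\theta)\mathbf z_i$ and $K_n=\Omega_n-\mathbb E\Omega_n$.

(A7) There are $\lambda\in(0,1]$ and an integrable $H(\mathcal F_0)$ such that, for each interval $I\subset[-\epsilon_0,\epsilon_0]$,
$$\mathbb E\Big[\sup_{s,t\in I}|\psi(e_1+s)-\psi(e_1+t)|^2\,\Big|\,\mathcal F_0\Big]\le H(\mathcal F_0)|I|^{2\lambda}.$$

(A8) $\psi_1(\cdot\,;\mathcal F_0)$ is continuously differentiable on $[-\epsilon_0,\epsilon_0]$, $\sup_{|s|\le\epsilon_0}\|\psi_1'(s;\mathcal F_0)\|<\infty$, and $\sum_{k\ge0}\sup_{|s|\le\epsilon_0}\|\mathcal P_0\psi_1'(s;\mathcal F_k)\|<\infty$.

**Theorem 5.** *Assume* (A1)–(A4), (A7) *and* (A8). *If $\delta\sqrt p\,r_n\le\epsilon_0$, then*
$$\mathbb E\sup_{|\theta|\le\delta}|K_n(\theta)-K_n(0)|\le C\delta^\lambda\sqrt{\zeta_n(2+2\lambda)}.\tag{14}$$
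*Suppose also that $\varphi(t)=\kappa t+O(|t|^{1+\lambda})$. If $\hat\theta_n=O_{\mathbb P}(1)$ is an exact local minimizer of $L_n$ with probability tending to one, then*
$$\kappa\hat\theta_n-T_n=O_{\mathbb P}\big[\sqrt{\zeta_n(2+2\lambda)}\big].\tag{15}$$

In particular, (15) applies to exact minimizers in Theorems 1, 2, 3(i) and 4(i).

**Remark 2.** For convex $\rho$, Corollary 1 of [19] gives the remainder $\sqrt{\zeta_n(2+2\lambda)}\log n+r_n$. It requires the analogue of (A8) for all derivatives up to order $p$, and it assumes $\Omega_n(\hat\theta_n)=O_{\mathbb P}(r_n)$. The nonparametric representations in [13, 14] also carry logarithmic factors.

Condition (A7) is a conditional, and stronger, form of the assumption $m(t)=O(|t|^\lambda)$ in [19]. It is automatic with $\lambda=1$ for Lipschitz $\psi$. For bounded monotone $\psi$, and so for regression quantiles, it holds with $\lambda=1/2$ under the Lipschitz condition on $\psi_1$ imposed in [19]. If $r_n=O(n^{-1/2})$, the bound (15) is $O_{\mathbb P}(n^{-\lambda/2})$. For sample quantiles of i.i.d. data the order $n^{-1/4}$ is exact [11].

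### 2.3. Sufficient conditions for (A6) and (12)

Call $g$ *regular* if $g(e_0)\in\mathcal L^1$ and $\underline{\mathbb E}g(e)=\overline{\mathbb E}g(e)=\mathbb Eg(e_0)$.

**Proposition 1.** (i) *$g$ is regular if $g(e_0)\in\mathcal L^2$ and $\sum_k\|\mathcal P_0g(e_k)\|<\infty$.*

(ii) *$g$ is regular if $\mathbb E|g(e_0)|\log^+|g(e_0)|<\infty$ and $\sum_k\vartheta(k)/k<\infty$, where $\vartheta(k)=\mathbb E|\mathbb E[g(e_k)|\mathcal F_0]-\mathbb Eg(e_0)|$.*

(iii) *If all bounded Lipschitz functions are regular, then so are all bounded continuous functions. If in addition $\rho(\cdot+t)$ is regular for each $t$, then* (A5) *implies* (A6) *and* (12).

*Proof.* Fix a sequence $(i_j)$. Let $\bar g=g-\mathbb Eg(e_0)$ and $S_N=\sum_{j\le N}\bar g(e_{i_j})$.

(i) For each $k$, the variables $\mathcal P_{i-k}g(e_i)$ are orthogonal in $i$. Summing over $k$ gives $\|S_N\|=O(\sqrt N)$, so $S_{k^2}/k^2\to0$ almost surely. The sum of $|\bar g(e_{i_j})|$ over $k^2<j\le(k+1)^2$ has $\mathcal L^2$ norm $O(k)$, so it is $o(k^2)$ almost surely.

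(ii) Let $b=\lceil2^{k/8}\rceil$ and let $g_b$ be $g$ clipped at $\pm b$. Then
$$\mathbb E\Big|\bar g(e_i)-\sum_{l=0}^{b-1}\mathcal P_{i-l}g_b(e_i)\Big|\le\vartheta(b)+2\mathbb E|g(e_0)|\mathbf 1_{|g(e_0)|>b}=:u_k.$$
Since $\vartheta$ is nonincreasing, the assumptions give $\sum_ku_k<\infty$. Doob's inequality, applied for each $l$, yields
$$2^{-k}\,\mathbb E\max_{N\le2^k}|S_N|\le2b^22^{-k/2}+u_k.$$
The right side is summable, so $S_N/N\to0$ almost surely.

(iii) Countably many bounded Lipschitz functions determine weak convergence. Hence the empirical laws of $(e_{i_j})$ converge weakly to the law of $e_0$ almost surely, which proves the first claim. Let $\chi_M$ be continuous with $\mathbf 1_{[1-M,M-1]}\le\chi_M\le\mathbf 1_{[-M,M]}$. The function $(1+\rho(\cdot+t))(1-\chi_M)$ is a difference of regular functions. It dominates the function in (A6), and its mean tends to $0$. So (A6) holds. Finally, $\underline\Phi=\Phi$ and $\overline{\mathbb E}\rho(e)=\mathbb E\rho(e_0)$, which gives (12). □

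## 3. Applications

### 3.1. Linear processes

Let $e_i=\sum_{j\ge0}b_j\varepsilon_{i-j}$ with $b_0=1$. For some $0<q\le2$, suppose that
$$\mathbb E|\varepsilon_0|^q<\infty,\qquad\sum_{j\ge0}|b_j|^{q/2}<\infty.\tag{16}$$
This is the condition used in [19] for convex losses, and it allows heavy tails.

**Proposition 2.** *Assume* (A1)–(A5), (16), *and $\rho(e_0+t)\in\mathcal L^2$ for all $t$. Suppose that $x\mapsto\mathbb E\psi(\varepsilon_0+x)$ and $x\mapsto\mathbb E\rho(\varepsilon_0+x)$ are Hölder continuous of order $q/2$ on $\mathbb R$. Then* (5) *holds, and every global minimizer satisfies* (7).

*Proof.* Let $g$ be $\psi$, $\rho$ or a bounded Lipschitz function. In each case $\mathbb Eg(\varepsilon_0+\cdot)$ is Hölder of order $q/2$. For $k\ge1$, integrate out $\varepsilon_k$ and then replace $\varepsilon_0$ by $\varepsilon_0'$. This gives, uniformly in $t$,
$$\|\mathcal P_0g(e_k+t)\|\le C_g\big\||b_k(\varepsilon_0-\varepsilon_0')|^{q/2}\big\|=O(|b_k|^{q/2}).$$
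So (5) holds, and Proposition 1(i), (iii) and Theorem 3(i) apply. □

**Example 1.** For the biweight and Cauchy losses, the Hölder conditions hold for every innovation law, because $\rho$ and $\psi$ are themselves Hölder of every order in $(0,1]$. They also hold if $\rho$ is bounded, $\psi$ has bounded variation and $\varepsilon_0$ has a bounded density. This covers the skipped mean and truncated quantile losses.

**Example 2.** Let $\rho(x)=|x|^r$ with $1/2<r<1$, let $\varepsilon_0$ be centered Gaussian, and let $\sum|b_j|<\infty$. The score is unbounded near $0$, but it is the sum of a bounded Lipschitz function and a function in $L^1(\mathbb R)\cap L^2(\mathbb R)$. This and symmetry give (A1), (A3) and the Hölder conditions with $q=2$. Also $\kappa=\mathbb E[e_0\psi(e_0)]/\mathbb Ee_0^2>0$, and (A5) follows from symmetry and strict unimodality of the normal density. Hence (7) holds for every design satisfying (A4).

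### 3.2. Nonlinear time series

Suppose that $\mathbb E|e_k-e_k^\dagger|^\alpha$ decays geometrically for some $\alpha>0$. This holds for random recursions that contract on average, under the moment conditions of [20, Theorem 2]. The ARCH and threshold models of [19] are examples. Then $\tau(k)$ decays geometrically and (13) holds.

Since $e_k^\dagger$ is independent of $\mathcal F_0$,
$$\gamma_k\le\sup_{|t|\le\epsilon_0}\|\psi(e_k+t)-\psi(e_k^\dagger+t)\|.$$
For bounded Lipschitz $\psi$, this gives $\gamma_k^2\le C\tau(k)$. If $\psi$ has bounded variation and $e_0$ has a bounded density, splitting on the event $|e_k-e_k^\dagger|\le\sqrt{\tau(k)}$ gives $\gamma_k^2\le C\sqrt{\tau(k)}$. In both cases (5) holds, so Theorem 4(i) applies to bounded losses under (A1)–(A5).

## 4. Proofs of results in Section 2

We always use the versions of conditional expectations obtained by integrating out innovations. They are jointly measurable in any parameter, and they are linear and monotone pathwise. Write $\mathbb E_{i-1}=\mathbb E(\cdot|\mathcal F_{i-1})$. The supremum bounds below are proved through measurable majorants.

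### 4.1. Maximal inequalities

Let $U=[-1,1]^p$, and let $\mathcal Q_j$, $j\ge0$, be its nested dyadic partitions into $2^{jp}$ cubes. Write $\operatorname{osc}_Qf=\sup_{u,v\in Q}|f(u)-f(v)|$. The first lemma is a martingale form of Ossiander's chaining with adaptive truncation [16]. Related inequalities appear in [15, 17].

**Lemma 1.** *Let $f_i(u)$, $u\in U$, be measurable functions of $\mathcal F_i$ with $f_i(0)=0$ and measurable oscillations. Suppose that, for some $\lambda>0$ and integrable $H_i\ge0$,*
$$\mathbb E_{i-1}(\operatorname{osc}_Qf_i)^2\le H_i2^{-2\lambda j}\qquad\text{for all }j\ge0,\ Q\in\mathcal Q_j.$$
*Put $\sigma^2=\sum_{i\le n}\mathbb EH_i$. Then*
$$\mathbb E\sup_{u\in U}\Big|\sum_{i=1}^n[f_i(u)-\mathbb E_{i-1}f_i(u)]\Big|\le C_{p,\lambda}\,\sigma.$$

*Proof.* First consider $N$ adapted sequences $(X_i^l)_i$ bounded by $a$. Put $S_l=\sum_i(X_i^l-\mathbb E_{i-1}X_i^l)$ and $V_l=\sum_i\mathbb E_{i-1}(X_i^l)^2$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $\mathbb E\exp\{\pm S_l/(2a)-V_l/(4a^2)\}\le1$. Jensen's inequality gives
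$$\mathbb E\max_l|S_l|\le2a\log(2N)+(2a)^{-1}\mathbb E\max_lV_l.\tag{17}$$

We may assume $\sigma>0$. Let $a_j=\sigma2^{-\lambda j}$. Fix a point in every cube, choosing $0$ in $U$. For $u\in U$, let $Q_j(u)\in\mathcal Q_j$ be the cube containing $u$, and let $u_j$ be its chosen point. Put $\omega_{ij}=\operatorname{osc}_{Q_j(u)}f_i$ and $\nu_i=\inf\{j:\omega_{ij}>a_j\}$. Then
$$f_i(u)=\sum_{j\ge1}[f_i(u_j)-f_i(u_{j-1})]\mathbf 1_{\nu_i\ge j}+\sum_{j\ge0}[f_i(u)-f_i(u_j)]\mathbf 1_{\nu_i=j}.$$
This also holds when $\nu_i=\infty$, since then $|f_i(u)-f_i(u_j)|\le a_j\to0$. By dominated convergence we may apply $\mathbb E_{i-1}$ term by term.

The $j$th term of the first series depends on $u$ only through $Q_j(u)$, and it is bounded by $\min(a_{j-1},\omega_{i,j-1})$. By (17), its contribution to the expected supremum is at most $C_pja_{j-1}$.

The $j$th term of the second series is bounded by $Y_{ij}=\omega_{ij}\mathbf 1_{\nu_i=j}$, which also depends only on $Q_j(u)$. Its centered sum is therefore at most
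$$\Big|\sum_i(Y_{ij}-\mathbb E_{i-1}Y_{ij})\Big|+2\sum_i\mathbb E_{i-1}Y_{ij}$$
in absolute value. Since $Y_{ij}\le\omega_{ij}^2/a_j$, we have $\mathbb E\max_{\mathcal Q_j}\sum_i\mathbb E_{i-1}Y_{ij}\le a_j$. For $j\ge1$ we have $Y_{ij}\le\min(a_{j-1},\omega_{i,j-1})$, so (17) bounds the expected maximum of the first term by $C_pja_{j-1}$. For $j=0$ there is one cube, and the first term has mean at most $2a_0$. Summing over $j$ proves the lemma. □

**Lemma 2.** *Let $\xi_i(s)=\xi(s;\mathcal F_i)\in\mathcal L^2$, $|s|\le h$, be jointly measurable and centered, with $\Gamma=\sum_{k\ge0}\sup_{|s|\le h}\|\mathcal P_0\xi_k(s)\|<\infty$. Let $w_i\in\mathbb R$, and let $\ell_i$ be linear forms with $h_i=\max_U|\ell_i|\le h$. Then*
$$\mathbb E\sup_{u\in U}\Big|\sum_{i=1}^nw_i\int_0^{\ell_i(u)}\xi_i(s)\,ds\Big|\le C_p\Gamma\Big(\sum_{i=1}^nw_i^2h_i^2\Big)^{1/2}.$$

*Proof.* Put $d_{ik}(s)=\mathcal P_{i-k}\xi_i(s)$. The remote past is trivial, so $\xi_i(s)=\sum_kd_{ik}(s)$ in $\mathcal L^2$, uniformly in $s$. It is therefore enough to bound the contribution of each $k$.

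Let $f_i(u)=w_i\int_0^{\ell_i(u)}d_{ik}(s)\,ds$. This is a function of $\mathcal F_{i-k}$. By Fubini's theorem, almost surely $\mathbb E_{i-k-1}f_i(u)=0$ for all $u$. For $Q\in\mathcal Q_j$, the set $\ell_i(Q)$ is an interval of length $2^{1-j}h_i$. The Cauchy–Schwarz inequality gives
$$(\operatorname{osc}_Qf_i)^2\le2^{1-j}w_i^2h_i\int_{-h_i}^{h_i}d_{ik}^2(s)\,ds.$$
Lemma 1 applies, with time shifted by $k$, with $\lambda=1/2$ and $\sigma^2\le4\sup_s\|\mathcal P_0\xi_k(s)\|^2\sum_iw_i^2h_i^2$. Now sum over $k$. □

### 4.2. Proof of Theorem 1

**Lemma 3.** *Assume* (A1)–(A4) *and* (5). *Let $\Theta$ be $\Theta_n$ or $\mathbb R^p$. If*
$$\lim_{c\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\inf_{\theta\in\Theta,\,|\theta|\ge c}L_n(\theta)<1\Big)=0,\tag{18}$$
*then every minimizer over $\Theta$ satisfies* (7).

*Proof.* Let $\xi_i(s)=\psi(e_i+s)-\psi(e_i)-\varphi(s)$, so that
$$D(e_i,t)=t\psi(e_i)+\Phi(t)+\int_0^t\xi_i(s)\,ds.$$
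On $[-h,h]$, the constant $\Gamma$ of Lemma 2 is at most $\sum_k\min\{2\gamma_k,\sup_{|s|\le h}m(s)\}$. This tends to $0$ with $h$, by (A3) and (5). Apply Lemma 2 with $\ell_i(u)=-c\mathbf z_i'u$ and $h=c\sqrt p\,r_n$, noting that $\sum h_i^2\le c^2p^2$. Since $\Phi(t)=\kappa t^2/2+o(t^2)$, we obtain for each $c$
$$\sup_{|\theta|\le c}\big|L_n(\theta)+\theta'T_n-\kappa|\theta|^2/2\big|=o_{\mathbb P}(1).\tag{19}$$

Orthogonality of the projections gives $\|T_n\|\le\sqrt p\sum_k\gamma_k$. Hence $T_n/\kappa\in\Theta_n$ with probability tending to one. As $L_n(0)=0$, (18) gives $\hat\theta_n=O_{\mathbb P}(1)$. By (19),
$$\tfrac\kappa2|\hat\theta_n-T_n/\kappa|^2=L_n(\hat\theta_n)-L_n(T_n/\kappa)+o_{\mathbb P}(1)\le o_{\mathbb P}(1).\qquad\square$$

To prove (18), we measure the size of $\theta$ by
$$N_n(\theta)=\sum_{i=1}^n\Lambda(\mathbf z_i'\theta),\qquad\Lambda(t)=\min(t^2,\epsilon^2).$$
The function $N_n$ is nondecreasing along rays. Also $N_n(\theta)\le|\theta|^2$, with equality on $\Theta_n$. The next lemma shows that, on a sublevel set of $N_n$, large fitted values are confined to one small set of indices.

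**Lemma 4.** *Assume* (A1)–(A3) *and* (5). *Let $S$ be a nonrandom compact neighborhood of $0$ on which $N_n\le R$. There are a nonrandom set*
$$B\subset\{i:\max_{\theta\in S}|\mathbf z_i'\theta|>\epsilon\},\qquad|B|\le pR/\epsilon^2,$$
*and a random variable $Z\ge0$ with $\mathbb EZ\le C\sqrt R$, such that*
$$\sum_{i\notin B}D(e_i,-\mathbf z_i'\theta)\ge\frac\kappa4\sum_{i\notin B}(\mathbf z_i'\theta)^2-Z\qquad\text{for all }\theta\in S.$$
*The constant does not depend on $S$.*

*Proof.* As in Auerbach's lemma, choose $v_1,\ldots,v_p\in S$ maximizing $|\det(v_1,\ldots,v_p)|$. By Cramer's rule, each $\theta\in S$ equals $\sum_ju_jv_j$ for some $u\in U$. Let $B=\{i:\max_j|\mathbf z_i'v_j|>\epsilon\}$. Then $\epsilon^2|B|\le\sum_jN_n(v_j)\le pR$.

For $i\notin B$, put $\ell_i(u)=-\sum_ju_j\mathbf z_i'v_j$. Then $h_i\le p\epsilon=\epsilon_0$ and $\sum_{i\notin B}h_i^2\le p\sum_jN_n(v_j)\le p^2R$. The claim follows from (6) and Lemma 2 with $\xi_i(s)=\psi(e_i+s)-\varphi(s)$. □

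*Proof of Theorem 1.* Apply Lemma 4 with $R=2^k$ and $S=\Theta_n\cap\{|\theta|^2\le R\}$. Here $B$ is empty, so $L_n\ge\kappa R/8-Z$ on $S\cap\{|\theta|^2>R/2\}$. Moreover $\mathbb P(Z>\kappa R/16)\le C2^{-k/2}$. Summing over $2^k\ge c^2$ proves (18) for $\Theta_n$, and (7) follows.

Lemma 2(ii) of [19], which rests on Hannan's theorem [9], states that $T_n\Rightarrow N(0,\Delta)$ if $\psi(e_0)$ is centered and square integrable, $\sum_k\|\mathcal P_0\psi(e_k)\|<\infty$, and (A4) and (8) hold. It does not assume convexity. This gives (9).

Finally, the sphere $|\theta|=c$ lies in $\Theta_n$ for large $n$. If $\rho$ is convex and $L_n\ge1$ on this sphere, then $L_n\ge1$ outside it. So (18) then holds for $\mathbb R^p$. □

### 4.3. Proofs of Theorems 2 and 3

For a Borel function $g$ and constants $d,\eta>0$, put
$$\pi_k=\sup_{A\subset\mathbb Z,\ |A|\le d2^k}\mathbb P\Big(\sum_{i\in A}g(e_i)<-\eta2^k\Big).$$

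**Lemma 5.** (i) *Let $A_k$ be finite nonempty sets. Let $E_k$ be events determined by $(e_i)_{i\in A_k}$, with $\sum_k\mathbb P(E_k)=\infty$. The sets, and the events with them, can be translated in time so that $\min A_1\ge1$, $\min A_{k+1}>1+\max A_k$, and almost surely infinitely many $E_k$ occur.*

(ii) *If $g$ is bounded above and $\underline{\mathbb E}g(e)>0$, then $\sum_k\pi_k<\infty$.*

(iii) *If $g(e_0)\in\mathcal L^1$ and $\mathbb Eg(e_0)>0$, then $\pi_k\to0$.*

*Proof.* (i) The shift of an i.i.d. sequence is mixing in the ergodic-theoretic sense. So we can move the sets successively to the right until $\mathbb P(E_j\cap E_k)\le\mathbb P(E_j)\mathbb P(E_k)+4^{-k}$ for all $j<k$. The variance of $\sum_{k\le K}\mathbf 1_{E_k}$ is then at most its mean plus $1$. By Chebyshev's inequality and monotonicity, the sum diverges almost surely.

(ii) Suppose that $\sum\pi_k=\infty$. Choose an integer $q\ge1$ with $2^{1-q}d\sup g\le\eta$. The series diverges along some residue class modulo $q$. For each $k$ in this class with $\pi_k>0$, choose $A_k$ with $|A_k|\le d2^k$ such that $E_k=\{\sum_{A_k}g(e_i)<-\eta2^k\}$ has probability at least $\pi_k/2$.

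Translate these sets as in (i), and list their union in increasing order. The blocks preceding $A_k$ contribute at most $2^{k+1-q}d\sup g\le\eta2^k$ to the partial sums. So on $E_k$ the partial sum ending with $A_k$ is negative. This happens infinitely often, which contradicts $\underline{\mathbb E}g(e)>0$.

(iii) Approximate $g(e_0)-\mathbb Eg(e_0)$ within $\delta$ in $\mathcal L^1$ by a bounded centered function of finitely many innovations. This gives $\mathbb E|\sum_{A}[g(e_i)-\mathbb Eg(e_0)]|\le\delta|A|+C_\delta|A|^{1/2}$ for every $A$. Apply Markov's inequality, and let $k\to\infty$ and then $\delta\to0$. □

The next lemma adapts Wald's compactness argument [18].

**Lemma 6.** *Under the assumptions of Theorem* 3(i), *there is $c_0\in(0,\kappa/4]$ with the following property. For each $\eta>0$ there are a partition of $\mathbb R$ into intervals $I_1,\ldots,I_r$, bounded Borel functions $g_1,\ldots,g_r$, and a Borel function $g_0$ bounded above, such that $\underline{\mathbb E}g_l(e)>0$ for $0\le l\le r$ and*
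$$D(e,t)\ge c_0\Lambda(t)+g_l(e)+g_0(e)-\eta,\qquad e\in\mathbb R,\ t\in I_l.\tag{20}$$
*Under the assumptions of Theorem* 2, *the same holds with $\mathbb E$ in place of $\underline{\mathbb E}$.*

*Proof.* By (A6), $\overline{\mathbb E}\rho(e+t)$ and $\underline\Phi(t)$ are finite. Let $\delta>0$. Choose $M_0$ so that $w(e)=\rho(e)\mathbf 1_{|e|>M_0}$ has $\overline{\mathbb E}w<\delta$. Given $t\in\mathbb R$, choose $M$ with $\overline{\mathbb E}[\rho(e+t)\mathbf 1_{|e|>M}]<\delta$, and define the bounded function
$$h_t(e)=\rho(e+t)\mathbf 1_{|e|\le M}-\rho(e)\mathbf 1_{|e|\le M_0}.$$
The loss is nonnegative and uniformly continuous on compact sets. Hence, for all $e$ and all real $s$ in a neighborhood of $t$,
$$\underline{\mathbb E}h_t>\underline\Phi(t)-\delta,\qquad D(e,s)\ge h_t(e)-w(e)-\delta.\tag{21}$$

Adjoin one point $\infty$ to $\mathbb R$. Fix $K$ with $\overline{\mathbb E}\rho(e)<K<\rho_\infty$. For this proof, set $\underline\Phi(\infty)=K-\overline{\mathbb E}\rho(e)$ and $\Lambda(\infty)=\epsilon^2$. Then (21) also holds at $t=\infty$, with $h_\infty(e)=K\mathbf 1_{|e|\le M}-\rho(e)\mathbf 1_{|e|\le M_0}$ and $M$ large.

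By (21), $\underline\Phi(s)\ge\underline\Phi(t)-3\delta$ near $t$. So $\underline\Phi$ is lower semicontinuous on the compact space $\mathbb R\cup\{\infty\}$. By (12), it is bounded away from $0$ on $|t|\ge\epsilon_0$. For $|t|\le\epsilon_0$ we have $\|\mathcal P_0D(e_k,t)\|\le\epsilon_0\gamma_k$, so Proposition 1(i) and (6) give $\underline\Phi(t)=\Phi(t)\ge\kappa t^2/4$. Thus $\underline\Phi\ge c_0\Lambda$ for some $c_0\in(0,\kappa/4]$ that does not depend on $\delta$.

Now take $\delta=\eta/4$. Shrink the neighborhoods so that $c_0|\Lambda(s)-\Lambda(t)|\le\delta$ on each. Extract a finite cover and refine it to a partition into intervals. If $I_l$ lies in the neighborhood of $t$, put $g_l=h_t-c_0\Lambda(t)+\delta$. With $g_0=\delta-w$, (21) gives the assertion.

Under (A5), the same proof works with $\mathbb E$ in place of both $\underline{\mathbb E}$ and $\overline{\mathbb E}$. □

**Lemma 7.** *There is a sequence $(q_k)$, not depending on $n$ or the design, such that*
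$$\mathbb P\big(L_n(\theta)<1\text{ for some }\theta\text{ with }2^{k-1}<N_n(\theta)\le2^k\big)\le q_k.$$
*It is summable under the assumptions of Theorem* 3(i), *and it tends to $0$ under those of Theorem* 2.

*Proof.* Let $R=2^k$ and $d=p/\epsilon^2$. Apply Lemma 6 with $\eta=c_0/(8+8d)$. Choose $\delta\in(0,1)$ with $2\delta\max_{l\ge1}\sup|g_l|\le\eta$. Fix $b>0$, and let $B$ and $Z$ be given by Lemma 4 for $S=\{N_n\le R,\ |\theta|\le b\}$. Then $|B|\le dR$.

Each $\theta$ defines a labeling $l_\theta$ of $B$ by $-\mathbf z_i'\theta\in I_{l_\theta(i)}$. Take a maximal family $l^1,\ldots,l^J$ of such labelings, any two of which differ at more than $\delta|B|$ indices.

We bound $J$ by Dudley's sampling argument [7]. Suppose $J\ge2$, and draw $s=\lceil2\delta^{-1}\log J\rceil$ independent uniform points of $B$. Since $\binom J2e^{-\delta s}<1$, some sample distinguishes all $J$ labelings. The labels on that sample are determined by the signs of at most $sr$ affine functions of $\theta$. Such functions produce at most $(2sr+1)^p$ sign vectors. Hence $J\le(2sr+1)^p$, which bounds $J$ in terms of $p$, $r$ and $\delta$ only.

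The sets $A_{j,l}=\{i\in B:l^j(i)=l\}$ are nonrandom, and their number is bounded. Consider the inequalities
$$\sum_{i\in A_{j,l}}g_l(e_i)\ge-\frac{\eta R}r\ \ \text{for all }j,l,\qquad\sum_{i\in B}g_0(e_i)\ge-\eta R,\qquad Z\le\frac{c_0R}8.$$
By Lemma 5(ii) or (iii) and Markov's inequality, they all hold outside an event of probability at most $q_k$. Here $(q_k)$ has the stated properties and does not depend on $b$.

Suppose that they hold. Every $l_\theta$ agrees with some $l^j$ outside at most $\delta|B|$ indices. So (20) gives
$$\sum_{i\in B}D(e_i,-\mathbf z_i'\theta)\ge c_0\sum_{i\in B}\Lambda(\mathbf z_i'\theta)-2\eta R-2\eta|B|\ge c_0\sum_{i\in B}\Lambda(\mathbf z_i'\theta)-\frac{c_0R}4.$$
Add the bound of Lemma 4. For $\theta\in S$ with $N_n(\theta)>R/2$, we get
$$L_n(\theta)\ge c_0N_n(\theta)-3c_0R/8\ge c_0R/8.$$
This is at least $1$ for all but finitely many $k$. For the remaining $k$ take $q_k=1$. Finally let $b\to\infty$. □

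*Proof of Theorem 3(i).* If $cr_n\le\epsilon$, then $|\theta|\ge c$ implies $N_n(\theta)\ge c^2$. So the probability in (18), with $\Theta=\mathbb R^p$, is eventually at most $\sum_{2^k\ge c^2}q_k$. Lemma 3 completes the proof. □

*Proof of Theorem 2.* For $\delta>0$, let
$$B^*=\{i:\delta n|\mathbf z_i|^2>\epsilon^2\},\qquad v_n=\sum_{i\in B^*}|\mathbf z_i|^2,\qquad W=\epsilon^{-2}\sum_{i\in B^*}|\mathbf z_i|^2\rho(e_i).$$
By (10), $\limsup_nv_n\to0$ as $\delta\to0$. Also $\mathbb EW\le Cv_n$. Take $\delta$ small and $n$ large, so that $v_n\le1/2$. Then
$$\sum_{i\notin B^*}(\mathbf z_i'\theta)^2\ge|\theta|^2/2\qquad\text{for all }\theta.\tag{22}$$

For $R=2^k\le\delta n$, apply Lemma 4 to the ball $|\theta|^2\le R$. Each $i\in B$ has $R|\mathbf z_i|^2>\epsilon^2$, so $B\subset B^*$ and $\sum_{i\in B}\rho(e_i)\le RW$. Since $D(e,t)\ge-\rho(e)$, (22) gives
$$L_n(\theta)\ge\kappa R/16-RW-Z,\qquad R/2<|\theta|^2\le R.$$
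The variable $W$ is the same for all $k$. Hence, for large $c$ and outside an event of probability $Cv_n+C/c$, we have $L_n\ge1$ on $c^2\le|\theta|^2\le\delta n/2$.

If $|\theta|^2=\delta n/2$, then $|\mathbf z_i'\theta|\le\epsilon$ for $i\notin B^*$, and (22) gives $N_n(\theta)\ge\delta n/4$. So $\delta n/4\le N_n(\theta)\le\epsilon^2n$ whenever $|\theta|^2\ge\delta n/2$. For fixed $\delta$, this range meets a bounded number of dyadic shells, whose indices tend to infinity. By Lemma 7, $L_n\ge1$ there with probability tending to one.

Letting $n\to\infty$, $\delta\to0$ and $c\to\infty$ in turn proves (18). Lemma 3 then applies. □

*Proof of Theorem 3(ii).* Rescale $\rho$ so that $|D|\le1$. Let $\omega$ be its modulus of continuity, and put $g=D(\cdot,t_0)$. There are $\eta>0$ and a subsequence along which the partial sums $S_N$ of $g(e_{i_j})$ satisfy $S_N<-2\eta N$ infinitely often with positive probability.

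Let $N_k=\lceil(1+\eta)^k\rceil$. If $N_k\le N<N_{k+1}$, then $N-N_k\le\eta N_k$, so $S_N<-2\eta N$ forces $S_{N_k}<-\eta N_k$. By the Borel–Cantelli lemma, $\sum_k\mathbb P(S_{N_k}<-\eta N_k)=\infty$.

Restrict $k$ to a suitable residue class modulo a large integer, relabel, and apply Lemma 5(i). We obtain successive sets $A_1,A_2,\ldots$, separated by gaps, whose sizes $n_k\to\infty$ satisfy $\sum_{j<k}n_j\le\eta n_k/2$. Almost surely, infinitely many of the events $E_k=\{\sum_{A_k}g(e_i)<-\eta n_k\}$ occur.

Choose $1=s_0>s_1>\cdots>0$ with
$$n_k\,\omega\big((|t_0|+k)s_k/s_{k-1}\big)\le2^{-k}.\tag{23}$$
Choose $k_1<k_2<\cdots$ so that, with probability at least $1-1/j$, some $E_k$ with $k\le k_j$ and $\eta n_k\ge6j+2$ occurs. Set $x_i=s_k$ on $A_k$, set $x_i=1$ at the indices $1+\max A_{k_j}$, and set $x_i=0$ elsewhere. Then $\Sigma_n\to\infty$, so (A4) holds.

Let $j=j(n)\to\infty$ be the number of ones among $x_1,\ldots,x_n$. On the event just described, take $\beta=-t_0/s_k$. The block $A_k$, the earlier blocks, the ones and the later blocks give, in that order,
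$$\sum_{i\le n}D(e_i,-x_i\beta)\le-\eta n_k+\eta n_k/2+j+1\le-2j.$$
On the other hand, (23) shows that $C_b=\sum_kn_k\omega(bs_k)$ is finite for every $b$. For all $|\beta|\le b$ the criterion is at least $-j-C_b$. Therefore $\mathbb P(|\hat\beta_n|\le b)\to0$. □

### 4.4. Proof of Theorem 4

(i) For bounded Lipschitz $g$, we have $\vartheta(k)\le\mathbb E|g(e_k)-g(e_k^\dagger)|\le C_g\tau(k)$. Since $\rho$ is bounded and continuous, Proposition 1(ii), (iii) and Theorem 3(i) give the result.

(ii) We may assume $a_1\le1$. Let $V\sim N(0,4)$. Let $\mu$ and $\mu_1$ be its conditional laws given $|V|>2$ and given $|V-3|\le0.1$, respectively. Put $c=\mu([2.9,3.1])$, so that $\mu\ge c\mu_1$.

Let $Y_i$ be i.i.d. with
$$\mathbb P(Y_0=2^j)=c\,2^{-j-1}(a_{2^j}-a_{2^{j+1}}),\qquad j\ge0,$$
and with the remaining mass at $0$. Put $b(k)=\mathbb E(Y_0-k)^+=\sum_{j\ge k}\mathbb P(Y_0>j)$. Telescoping gives
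$$b(0)\le c/2,\qquad b(k)\le a_k/2\ \ (k\ge1),\qquad b(2^k)\ge c\,a_{2^{k+1}}/4.\tag{24}$$
Let $J_i$ be the indicator that $Y_{i-j}>j$ for some $j\ge0$. Then $q=\mathbb P(J_0=1)\le b(0)<c$, so $\mu_0=(\mu-q\mu_1)/(1-q)$ is a probability measure.

Take innovations $\varepsilon_i=(V_i,W_i^0,W_i^1,Y_i)$ with independent components, where $V_i\sim N(0,4)$, $W_i^0\sim\mu_0$ and $W_i^1\sim\mu_1$. They can be coded as real variables. Define
$$e_i=V_i\mathbf 1_{|V_i|\le2}+W_i^{J_i}\mathbf 1_{|V_i|>2}.$$
Then $e_i\sim N(0,4)$. The innovations up to time $0$ can affect $e_k$ only if $Y_{k-j}>j$ for some $j\ge k$. Hence $\tau(k)\le2b(k)\le a_k$.

For $|t|\le1$ we have $\psi(e_i+t)=\psi(V_i+t)$, because both sides vanish when $|V_i|>2$. This gives the independence claim and (5). Conditions (A1)–(A3) hold, with $\kappa=\mathbb E[V\psi(V)]/4>0$. The function $1-\rho$ is a mixture of indicators of symmetric intervals, so (A5) follows from strict unimodality of the normal density. For $M>4$ we have $\mathbf 1_{|e_i|>M}\le\mathbf 1_{|W_i^0|>M}$, and the strong law for i.i.d. variables gives (A6).

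By Theorem 3(ii), it remains to show that $\underline\Phi(-3)<0$. If $Y_{N-j}>j$ for some $j\ge N$, then $J_1=\cdots=J_N=1$. So the latter event has probability at least $1-e^{-b(N)}\ge b(N)/2$. Conditionally on it, $e_1,\ldots,e_N$ are i.i.d. with a law not depending on $N$. Under that law,
$$\mathbb E[1-\rho(e)]\le\frac{32}{35}\cdot\frac1{2\sqrt{2\pi}}<0.183,\qquad\mathbb E[1-\rho(e-3)]\ge0.99^3\,\mathbb P(|V|>2)>0.307.$$
Thus $D(e,-3)$ has conditional mean less than $-0.12$. By the weak law and (24), for all large $k$,
$$\mathbb P\Big(\sum_{i=1}^{2^k}D(e_i,-3)<-0.1\cdot2^k\Big)\ge c\,a_{2^{k+1}}/16.$$
The right side is not summable, by Cauchy condensation. If $\underline\Phi(-3)\ge0$, this would contradict Lemma 5(ii) with $g=D(\cdot,-3)+0.05$, $d=1$ and $\eta=0.05$. □

### 4.5. Proof of Theorem 5

Fix a coordinate, and let $w_i$ be that coordinate of $\mathbf z_i$. Put $\ell_i(u)=-\delta\mathbf z_i'u$, so that $h_i\le\delta\sqrt p\,|\mathbf z_i|\le\epsilon_0$. Let
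$$f_i(u)=w_i[\psi(e_i+\ell_i(u))-\psi(e_i)].$$
The oscillations of $f_i$ are measurable, because the supremum of $\psi$ over $x+I$ is lower semicontinuous in $x$ when $I$ is open.

By (A7), Lemma 1 applies with $H_i=w_i^2(2h_i)^{2\lambda}H(\mathcal F_{i-1})$. It bounds the expected supremum of $|\sum_i(f_i-\mathbb E_{i-1}f_i)|$ by $C\delta^\lambda\sqrt{\zeta_n(2+2\lambda)}$. Next,
$$\mathbb E_{i-1}f_i(u)-\mathbb Ef_i(u)=w_i\int_0^{\ell_i(u)}[\psi_1'(s;\mathcal F_{i-1})-\mathbb E\psi_1'(s;\mathcal F_0)]\,ds.$$
By (A8) and Lemma 2, the sum of these terms has expected supremum at most
$$C\delta\sqrt{\zeta_n(4)}\le C(\delta r_n)^{1-\lambda}\delta^\lambda\sqrt{\zeta_n(2+2\lambda)}.$$
This proves (14).

Now fix $c$. Uniformly over $|\theta|\le c$, we have $\mathbb E\Omega_n(\theta)=-\kappa\theta+O(\zeta_n(2+\lambda))$. The Cauchy–Schwarz inequality gives $\zeta_n(2+\lambda)^2\le p\,\zeta_n(2+2\lambda)$. Hence
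$$R_n:=\sup_{|\theta|\le c}|\Omega_n(\theta)-T_n+\kappa\theta|=O_{\mathbb P}\big[\sqrt{\zeta_n(2+2\lambda)}\big].$$
Suppose that $\hat\theta_n$ is a local minimizer with $|\hat\theta_n|<c$. For every unit vector $v$ and all small $h>0$,
$$0\le L_n(\hat\theta_n+hv)-L_n(\hat\theta_n)=-\int_0^hv'\Omega_n(\hat\theta_n+sv)\,ds\le h\big[R_n-v'(T_n-\kappa\hat\theta_n)+\kappa h/2\big].$$
Divide by $h$, let $h\downarrow0$, and maximize over $v$. This gives $|T_n-\kappa\hat\theta_n|\le R_n$. Since $\hat\theta_n=O_{\mathbb P}(1)$ and $c$ is arbitrary, (15) follows. □
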